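# Smooth embeddings of 15-manifolds into $\mathbb R^{23}$ and the embedding dimension of $\mathbb RP^{15}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the least $m$ for which $\mathbb RP^{15}$ embeds smoothly into $\mathbb R^m$ is $23$. This follows from a smoothing theorem one dimension below the metastable range: for $(n,m)=(7,11)$ or $(15,23)$, a closed orientable smooth $n$-manifold that embeds topologically into $\mathbb R^m$ also embeds smoothly. The only obstruction lies in $H_1(N;\mathbb Z_2)$. We cancel it using a sphere in the complement, composed with two Hopf maps.

## 1. Introduction and main results

**Introduction.**

For a closed smooth manifold $N$ let $e(N)$ be the least $m$ such that $N$ embeds smoothly into $\mathbb R^m$. Finding $e(\mathbb RP^n)$ is one of the oldest cases of the Embedding Problem; see the survey [Sk08] and the tables [Da].

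Haefliger's theorem [Ha63] implies that *for $2m\ge3n+3$ a closed smooth $n$-manifold that embeds topologically into $\mathbb R^m$ also embeds smoothly.* In 1971 Rees constructed topological embeddings
$$\mathbb RP^7\to\mathbb R^{11}\quad\text{and}\quad\mathbb RP^{15}\to\mathbb R^{23}$$
[Re71]. They miss Haefliger's range by one dimension, so his theorem gives smooth embeddings only into $\mathbb R^{12}$ and $\mathbb R^{24}$. There is no smooth embedding $\mathbb RP^{15}\to\mathbb R^{22}$ [AGM65]. To my knowledge, it has remained open whether $e(\mathbb RP^{15})$ is $23$ or $24$, cf. [Go11].

The closest earlier existence results below Haefliger's range concern the case $2m=3n+2$ [BH70], or assume connectivity. For example, closed homologically 2-connected smooth 7-manifolds embed smoothly into $\mathbb R^{11}$ [Sk02]. The obstruction that concerns us lies in $H_1(N;\mathbb Z_2)$, which is non-zero for projective spaces.

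We remove this obstruction using the key idea of Skopenkov's paper [Sk10, Definition 1.4 and Lemma 2.1]. There a homology class of $N$ is represented, through Alexander duality, by a sphere in the complement. The sphere is composed with a Hopf map and added to the top cell of $N$. We compose it with two Hopf maps and add the result to the top cell of the *boundary of a neighborhood* of $N$. This preserves the normal spherical fibration and changes the smoothing obstruction by the given homology class.

**Main results.**

**Main Theorem 1.1.** *Let $(n,m)$ be $(7,11)$ or $(15,23)$, and let $N$ be a closed connected orientable smooth $n$-manifold. Suppose that $N$, or some closed PL manifold homotopy equivalent to $N$, embeds topologically into $\mathbb R^m$. Then $N$ embeds smoothly into $\mathbb R^m$.*

**Corollary 1.2.** *(a) We have $e(\mathbb RP^{15})=23$. The same holds for each closed smooth manifold homotopy equivalent to $\mathbb RP^{15}$.*

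*(b) Each closed smooth manifold homotopy equivalent to $\mathbb RP^7$ embeds smoothly into $\mathbb R^{11}$.*

The theorem is proved in §2 and the corollary in §3. For completeness, §3 includes proofs of Rees's theorem and of the lower bound.

**Open Problem.** *Find $e(\mathbb RP^7)$.* It is $9$, $10$ or $11$, and we do not decide which.

We use the following notation. Put $k:=m-n\in\{4,8\}$, so that $n=2k-1$ and $m=3k-1$. Let $h:S^{2k-1}\to S^k$ be the Hopf construction on the multiplication of unit quaternions or octonions. Put
$$\theta:=h\circ\Sigma^{k-1}h\in\pi_{m-1}(S^k).$$
The same letter denotes its stable class in $\pi^s_{n-1}$.

In codimension at least 3, topological embeddings of compact PL manifolds can be approximated by PL embeddings [Mi72]. So under the hypothesis of the theorem $S^m$ contains a closed PL $n$-submanifold homotopy equivalent to $N$. Denote by

* $U$ its regular neighborhood, with a fixed homotopy equivalence $U\to N$;
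* $C$ the closure of $S^m-U$;
* $\xi$ the map $\partial U\to N$, which up to homotopy is a fibration with fiber $S^{k-1}$ [Sp67];
* $T:=U/\partial U$ the Thom space of $\xi$;
* $c:T\to\Sigma\partial U\to S^m$ the map obtained by collapsing $\partial U$ onto its top cell.

By general position $C$ is $(k-2)$-connected. By Alexander duality $H_{m-1}(C)=0$.

Call a map $\varphi:\partial U\to C$ *admissible* if it induces the same homomorphisms in homology as the inclusion. For such a map let $W_\varphi$ be the homotopy pushout of $U\leftarrow\partial U\to C$. By the van Kampen and Mayer–Vietoris theorems, $W_\varphi\simeq S^m$. Let
$$\rho_\varphi:S^m\simeq W_\varphi\to W_\varphi/C\simeq T$$
be the collapse map, with the sign chosen so that $c\rho_\varphi$ has degree $1$.

**Definition 1.3 of the smoothing obstruction.** Let $G_q$ be the monoid of self-homotopy equivalences of $S^{q-1}$, and let $G=\bigcup_qG_q$. Let $B$ be the homotopy pullback of $BO\to BG\leftarrow BG_k$. A map to $B$ consists of a stable vector bundle, an $S^{k-1}$-fibration, and a stable fiber homotopy equivalence between them. The monoid $G$ acts on $B$ by changing the equivalence. There is a natural map $BO_k\to B$.

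Let $\nu_N$ be the stable normal bundle of $N$. By Spivak's uniqueness theorem [Br72, §I.4], there is a stable fiber homotopy equivalence $u_\varphi:\nu_N\to\xi$ carrying the Pontryagin–Thom collapse to $\rho_\varphi$, and it is unique up to homotopy. We obtain a map
$$t_\varphi:=(\nu_N,\xi,u_\varphi):N\to B.$$
By Lemma 2.2 below, the first non-zero homotopy group of $(B,BO_k)$ is $\pi_{n-1}\cong\mathbb Z_2$. Let $\lambda\in H^{n-1}(B;\mathbb Z_2)$ be the corresponding primary obstruction class. Define
$$\lambda(\varphi):=t_\varphi^*\lambda\in H^{n-1}(N;\mathbb Z_2).$$

**Definition 1.4 of the twist $b$.** For an admissible $\varphi$ and $y\in\pi_k(C)$ define $b(y)\varphi$ to be the composition
$$\partial U\longrightarrow\partial U\vee S^{m-1}\xrightarrow{\ \varphi\vee(y\circ\theta)\ }C.$$
The first map pinches the boundary of a ball to a point. Since $H_{m-1}(C)=0$, the map $b(y)\varphi$ is admissible.

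Denote by $\overline y$ the image of $y$ under
$$\pi_k(C)\to H_k(C)\cong H_{k+1}(T)\cong H_1(N)\to H_1(N;\mathbb Z_2).$$
The first isomorphism comes from the pair $(S^m,C)$, and the second is the Thom isomorphism.

## 2. Proof of Main Theorem 1.1

**Main tools.**

For an admissible $\varphi$ let $\partial_\varphi$ be the composition $T\to\Sigma\partial U\xrightarrow{\Sigma\varphi}\Sigma C$.

**Complement Lemma 2.1.** *(a) The map $(c,\partial_\varphi):T\to S^m\vee\Sigma C$ is a stable equivalence. The stable class of $\rho_\varphi$ is determined by the equations $c\rho_\varphi=1$ and $\partial_\varphi\rho_\varphi=0$.*

*(b) Each element of $H_1(N;\mathbb Z_2)$ equals $\overline y$ for some $y\in\pi_k(C)$.*

*Proof.* The sequence $S^m\xrightarrow{\rho_\varphi}T\xrightarrow{\partial_\varphi}\Sigma C$ is a cofiber sequence, and $c$ splits it. This gives (a).

Since $C$ is $(k-2)$-connected and $k\ge4$, the Hurewicz homomorphism is onto in degree $k$. Since $N$ is connected, $H_1(N)\to H_1(N;\mathbb Z_2)$ is onto. This gives (b). ∎

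**Obstruction Lemma 2.2.** *For $i\le n$ the group $\pi_i(B,BO_k)$ is zero unless $i=n-1$. For $i=n-1$ it is $\mathbb Z_2$, generated by the image of $\theta\in\pi^s_{n-1}=\pi_{n-1}(G)$ under the orbit map $G\to B$.*

*Proof.* The spaces $B$ and $BO_k$ fiber over $BG_k$ with fibers $G/O$ and $G_k/O_k$. So the groups in question are $\pi_i(G/O,G_k/O_k)$, and the orbit map becomes the projection $G\to G/O$.

Let $F_q\subset G_{q+1}$ be the submonoid of maps fixing a base point of $S^q$. Then $\pi_i(F_q)=\pi_{i+q}(S^q)$ for $i>0$. Suspension gives an inclusion $G_k\subset F_k$. Both $G_{k+1}$ and $O_{k+1}$ fiber over $S^k$, so $G_{k+1}/O_{k+1}\simeq F_k/O_k$.

Haefliger proved that
$$\pi_i(G/O,G_q/O_q)=0\quad\text{for }q\ge3\text{ and }i\le2q-3$$
[Ha66, Theorem 3.4 and Corollary 6.6]. Take $q=k+1$, so that $2q-3=n$. By the exact sequence of a triple, the map
$$\pi_i(F_k,G_k)\to\pi_i(G/O,G_k/O_k)$$
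is bijective for $i\le n-1$ and surjective for $i=n$. So it suffices to compute $\pi_i(F_k,G_k)$.

Left multiplication gives a section $s$ of the evaluation fibration $F_{k-1}\to G_k\to S^{k-1}$. This section and the Hopf splitting give
$$\pi_i(G_k)=\pi_{i+k-1}(S^{k-1})\oplus s_*\pi_i(S^{k-1}),$$
$$\pi_i(F_k)=\Sigma\pi_{i+k-1}(S^{k-1})\oplus h_*\pi_{i+k}(S^{2k-1}).$$
Here $s_*$, $\Sigma$ and $h_*$ are injective. The inclusion $G_k\subset F_k$ maps the first summand isomorphically to the first summand. The composition $S^{k-1}\xrightarrow{s}G_k\subset F_k$ represents $\pm h$, so $s_*\alpha$ goes to $\pm h\circ\Sigma^k\alpha$. Hence $\pi_i(G_k)\to\pi_i(F_k)$ has the same kernel and cokernel as
$$\Sigma^k:\pi_i(S^{k-1})\to\pi_{i+k}(S^{2k-1}).$$

By [To62], this homomorphism has the following properties.

* It is bijective for $i\le n-2$.
* For $i=n-1$ it is an injection $\mathbb Z_{12}\to\mathbb Z_{24}$ if $k=4$, and an injection $\mathbb Z_{120}\to\mathbb Z_{240}$ if $k=8$. The cokernel is generated by $\Sigma^{k-1}h$.
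* For $i=n$ it is surjective. Indeed, the target is zero if $k=4$. If $k=8$, it is generated by the suspensions of $\overline\nu_7$ and $\varepsilon_7$.

Therefore $\pi_i(F_k,G_k)=0$ for $i\le n-2$ and for $i=n$. The group $\pi_{n-1}(F_k,G_k)$ is $\mathbb Z_2$, generated by $h\circ\Sigma^{k-1}h=\theta$. ∎

**Twisting Lemma 2.3.** *For each admissible $\varphi$ and each $y\in\pi_k(C)$ we have*
$$\lambda(b(y)\varphi)=\lambda(\varphi)+PD(\overline y),$$
*where $PD$ is Poincaré duality.*

*Proof.* Put $\varphi':=b(y)\varphi$. By definition, $\partial_{\varphi'}=\partial_\varphi+\Sigma(y\circ\theta)\circ c$ as stable maps.

By Lemma 2.1.a there is $\ell\in\pi^s_{k+1}(T)$ such that $\partial_\varphi\ell=\Sigma y$ and $c\ell=0$. Then
$$c(\rho_\varphi-\ell\theta)=1\quad\text{and}\quad\partial_{\varphi'}(\rho_\varphi-\ell\theta)=-(\Sigma y)\theta+(\Sigma y)\theta=0.$$
Hence $\rho_{\varphi'}=\rho_\varphi-\ell\theta$, again by Lemma 2.1.a.

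The class $\rho_\varphi$ defines the Atiyah duality isomorphism
$$D:\pi^s_{m-i}(T)\to\pi^i_s(N)$$
onto unreduced stable cohomotopy. It is linear over $\pi^s_*$ and sends $\rho_\varphi$ to $1$. In homology it corresponds to the Thom isomorphism followed by Poincaré duality.

By the Freudenthal theorem, $D\ell\in\pi_s^{n-1}(N)$ is represented by a map $d:N\to S^{n-1}$. Thus $d^*[S^{n-1}]=PD(\overline y)$ modulo 2, and
$$D\rho_{\varphi'}=1-\theta\circ d.$$
This unit of the ring $\pi^0_s(N)$ is represented by
$$g:N\xrightarrow{\ d\ }S^{n-1}\xrightarrow{-\theta}G.$$
Regard $g$ as a stable self-equivalence of $\xi$. It carries $\rho_\varphi$ to $D^{-1}(g)=\rho_{\varphi'}$. So $u_{\varphi'}\simeq g\circ u_\varphi$ by Spivak's uniqueness theorem. In other words, $t_{\varphi'}$ is the composition
$$N\xrightarrow{(d,\,t_\varphi)}S^{n-1}\times B\xrightarrow{(-\theta)\times\mathrm{id}}G\times B\to B.$$

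By the Künneth formula, the pullback of $\lambda$ to $S^{n-1}\times B$ is $1\times\lambda+\epsilon[S^{n-1}]\times1$. Here $\epsilon$ is the value of $\lambda$ on the image of $\theta$. By Lemma 2.2 we have $\epsilon=1$. Pulling back to $N$ gives the formula. ∎

The next lemma is a form of the standard surgery criterion, see [Le65, Br68, Wa70, §11].

**Surgery Lemma 2.4.** *If $t_\varphi$ lifts to $BO_k$ for some admissible $\varphi$, then $N$ embeds smoothly into $\mathbb R^m$.*

*Proof.* A lift gives a $k$-plane bundle $\zeta$ over $N$ and a fiber homotopy equivalence $S(\zeta)\simeq\xi$. It also gives a stable bundle isomorphism $\nu_N\cong\zeta$ carrying the Pontryagin–Thom collapse to $\rho_\varphi$. Replacing $C$ by a mapping cylinder, we may assume that
$$W_\varphi=D(\zeta)\cup_{S(\zeta)}C.$$
Both $W_\varphi$ and $(D(\zeta),S(\zeta))$ satisfy Poincaré duality. Hence so does the pair $(C,S(\zeta))$.

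Take a homotopy equivalence $S^m\to W_\varphi$ transverse to $N$, and let $N'$ be the preimage of $N$. We may assume that it is a bundle map from a tubular neighborhood of $N'$ to $D(\zeta)$, and that it maps the rest of $S^m$ to $C$.

Both $N'$ and $N$ represent $\rho_\varphi$ in the bordism group $\pi_m^s(T\zeta)$. So there are

* a cobordism $V$ between $N'$ and $N$;
* a map $p:V\to N$ that is the given map on $N'$ and the identity on $N$;
* a stable trivialization of $TV\oplus p^*\zeta$ extending the one given over $N'$.

Attach $D(p^*\zeta)$ to $S^m\times[0,1]$ along the tubular neighborhood of $N'\times1$. The resulting cobordism is stably framed and maps to $W_\varphi$. Its new boundary component has the form $D(\zeta)\cup X_0$. The induced map
$$(X_0,\partial X_0)\to(C,S(\zeta))$$
is a degree one normal map, equal to the identity on the boundary.

The space $C$ is simply connected, and $m\ge5$ is odd. So surgery in the interior of $X_0$ makes this map a homotopy equivalence [Br72, Theorem II.1.2]. Then $D(\zeta)\cup X_0$ is a smooth homotopy $m$-sphere containing $N$. The complement of a point in it is diffeomorphic to $\mathbb R^m$. ∎

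**Proof of Main Theorem 1.1.** Let $\varphi:\partial U\to C$ be the inclusion. By Lemma 2.1.b choose $y$ such that $PD(\overline y)=\lambda(\varphi)$. By Lemma 2.3 the map $\varphi':=b(y)\varphi$ has $\lambda(\varphi')=0$.

Since $\dim N=n$, Lemma 2.2 shows that $\lambda(\varphi')$ is the only obstruction to lifting $t_{\varphi'}$ to $BO_k$. Now apply Lemma 2.4. ∎

## 3. Proof of Corollary 1.2

Let $L$ be the tautological real line bundle over a projective space. For a bundle $A$ over $\mathbb RP^7$, denote by $A_1$ and $A_2$ its pullbacks to $X:=\mathbb RP^7\times\mathbb RP^7$ along the two projections. For quaternionic bundles, $\operatorname{Hom}$ and $\operatorname{End}$ denote the real bundles of quaternion-linear maps.

**The topological embedding.**

**Orbit Lemma 3.1.** *There is a smooth embedding $\mathbb RP^7\to S^{11}$ whose normal bundle is $\operatorname{End}A$ for some quaternionic line bundle $A$.*

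*Proof.* Let $S^{11}$ be the unit sphere in the space of real $3\times4$ matrices, with $SO_3$ acting on the left. The matrices of rank one form a submanifold of dimension 5. So its complement $P$ is 4-connected.

The action on $P$ is free. The quotient $Q$ is a simply connected 8-manifold, and the classifying map $Q\to BSO_3$ is 5-connected. Hence the principal $SO_3$-bundle $\mathbb RP^7\to S^4$ is induced by a map $S^4\to Q$. By Whitney's theorem this map is homotopic to a smooth embedding. It is covered by a smooth embedding $\mathbb RP^7\to P$, whose normal bundle is pulled back from the normal bundle $E$ of $S^4$ in $Q$.

Changing the sign of one column defines a diffeomorphism of $Q$ that reverses orientation. It commutes up to homotopy with the map to $BSO_3$, so it acts trivially on $H_4(Q;\mathbb Q)$. Hence the intersection form of $Q$ is zero, and the Euler number of $E$ is zero.

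Thus $E$ is the sum of a trivial line bundle and an $SO_3$-bundle. The structure group of the latter lifts to $Sp_1$. So $E$ is the bundle of endomorphisms of a quaternionic line bundle. ∎

**Section Lemma 3.2.** *For each quaternionic line bundle $A$ over $\mathbb RP^7$ the bundle*
$$(\operatorname{End}A_1\oplus\operatorname{End}A_2)\otimes L_1\otimes L_2$$
*over $X$ has a nowhere zero section.*

*Proof.* Put $H:=\operatorname{Hom}(A_1,A_2)$. The formula
$$((p,q),(r,s))\mapsto(p^*r-s^*q,\ sp^*+qr^*)$$
defines a bilinear map $H^{\oplus2}\times H^{\oplus2}\to\operatorname{End}A_1\oplus\operatorname{End}A_2$. It multiplies norms, as in the octonions, because $\operatorname{Re}(\bar pr\bar qs)=\operatorname{Re}(s\bar pr\bar q)$. So it suffices to find nowhere zero sections of $H^{\oplus2}\otimes L_1$ and of $H^{\oplus2}\otimes L_2$.

Quaternionic line bundles over $\mathbb RP^4$ are classified by $w_4$, and $w_4(A\otimes L)=w_4(A)+w_1(L)^4$. So one of $A$ and $A\otimes L$ is trivial over $\mathbb RP^4$. Exchanging the factors of $X$ if necessary, it remains to prove the following.

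*If $A'$ and $A''$ are quaternionic line bundles over $\mathbb RP^7$ and $A'$ is trivial over $\mathbb RP^4$, then $Y:=\operatorname{Hom}(A'_1,A''_2)^{\oplus2}$ has a nowhere zero section.*

Take smooth classifying maps $f',f'':\mathbb RP^7\to\mathbb HP^1=S^4$, with $f'$ constant on $\mathbb RP^4$. The bundle $Y$ is pulled back from a rank 8 bundle over $S^4\times S^4$. The Euler class of the latter is the square of a 4-dimensional class, so its Euler number is even.

Hence the zero set of a generic section of $Y$ represents an even multiple of $[Z'\times Z'']$ in the normal bordism group $\pi_6(X^{Y-TX})$. Here $Z'$ and $Z''$ are the preimages of regular values of $f'$ and $f''$.

The manifold $Z'$ lies in $\mathbb RP^7-\mathbb RP^4\simeq\mathbb RP^2$, over which $A'$ is trivial. So over $(\mathbb RP^7-\mathbb RP^4)\times\mathbb RP^7$ we have $Y\cong A''_2\oplus A''_2$. This bundle is stably trivial. Indeed, $A''$ is trivial over $\mathbb RP^3$, and the kernel of $\widetilde{KO}(\mathbb RP^7)=\mathbb Z_8\to\widetilde{KO}(\mathbb RP^3)=\mathbb Z_4$ has order two.

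Also $\mathbb RP^7$ is parallelizable. Each of these trivializations is pulled back from one factor. So $[Z'\times Z'']$ is the image of an exterior product $z'\times z''$, where $z'\in\pi_3^s(\mathbb RP^2_+)$ and $z''\in\pi_3^s(\mathbb RP^7_+)$.

We have $\pi_3^s(\mathbb RP^2_+)=\pi_3^s\oplus\mathbb Z_4$, and twice a generator of $\mathbb Z_4$ is $\eta^2[\mathbb RP^1]$, where $\eta$ generates $\pi_1^s$. Thus for some $t\in\pi_3^s$ and $\epsilon\in\{0,1\}$,
$$2z'\times z''=[pt]\times2tz''+\epsilon[\mathbb RP^1]\times\eta^2z''.$$
Both terms vanish, because $\pi_6^s(\mathbb RP^7_+)=\mathbb Z_2\oplus\mathbb Z_2$ and $\pi_5^s(\mathbb RP^7_+)=0$ [Li63].

By duality, the stable cohomotopy Euler class of $Y$ is zero. This means that the fiberwise stabilization of the sphere bundle of $Y$, with fiber $\Omega^\infty\Sigma^\infty S^7$, has a section. The map $S^7\to\Omega^\infty\Sigma^\infty S^7$ is 13-connected, so this section lifts to the sphere bundle over the 13-skeleton of $X$. The same map is injective on $\pi_{13}(S^7)=\mathbb Z_2$, so the lift extends over the 14-cells. ∎

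**Join Lemma 3.3** (Rees's theorem). *The space $\mathbb RP^{15}$ embeds topologically into $\mathbb R^{23}$.*

*Proof.* Let $\nu$ be the normal bundle from Lemma 3.1, and let $F:\nu\to S^{11}$ be a tubular neighborhood embedding. Lemma 3.2 gives, for $x,y\in S^7$, a non-zero vector
$$s(x,y)=(s_1,s_2)\in\nu_{[x]}\oplus\nu_{[y]}.$$
It depends continuously on $(x,y)$ and is odd in each of $x$ and $y$. For $0\le t\le\pi/2$ put
$$[x\cos t,\ y\sin t]\mapsto\bigl(\cos t\cdot F(s_1\sin t),\ \sin t\cdot F(s_2\cos t)\bigr)\in S^{23}.$$
This is a well-defined continuous map of $\mathbb RP^{15}$.

The image of a point determines $t$. For $t=0$ it determines $[x]$, and for $t=\pi/2$ it determines $[y]$. For other $t$ it determines $[x]$, $[y]$ and $s(x,y)$. Since $s(x,-y)=-s(x,y)\ne s(x,y)$, it then determines $\pm(x,y)$. So the map is injective. Its image is a proper subset of $S^{23}$. ∎

**The lower bound.**

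**Lemma 3.4.** *A closed smooth manifold $N\simeq\mathbb RP^{15}$ does not embed smoothly into $\mathbb R^{22}$.*

*Proof.* Suppose that $N\subset S^{22}$ has normal bundle $\nu$. The stable fiber homotopy type of $\nu$ is a homotopy invariant of $N$. The $J$-homomorphism is injective on $\widetilde{KO}(\mathbb RP^{15})$ [Ad65, Example 6.3]. Hence $\nu=23-16L$ in $KO(N)$. In particular, $\nu$ is a spin bundle.

Let $\pi:S\to N$ be the sphere bundle of $\nu$, and let $C'$ be the closed complement of the tubular neighborhood. The Mayer–Vietoris sequence in complex $K$-theory gives
$$K(S)=\pi^*K(N)\oplus\widetilde K(C').$$
Here $\pi^*$ is injective, and the second summand is closed under products and conjugation. Real bundles are complexified below.

Let $\Delta_\pm$ be the half-spin bundles of the vertical tangent bundle $V$ of $\pi$, which has rank 6. They are conjugate. Their sum is the pullback of the spinor bundle of $\nu$. Their product is
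$$\Delta_+\Delta_-=1+\Lambda^2V=\pi^*(\Lambda^2\nu-\nu+2).$$

Write $\Delta_+=\pi^*t+y$ with $y\in\widetilde K(C')$. Conjugation is trivial on $K(N)=\mathbb Z[L]/(L^2-1,\,2^7(L-1))$. So $\Delta_-=\pi^*t+\bar y$. Considering the sum we get $\bar y=-y$. Considering the product we get $y^2=0$ and
$$t^2=\Lambda^2\nu-\nu+2.$$

The coefficient of $z^2$ in $(1+z)^{23}(1+Lz)^{-16}$ is $\Lambda^2\nu=389-368L$. Hence $t^2=368-352L$. Apply the ring homomorphism $K(N)\to\mathbb Z_{256}$ sending $L$ to $-1$. We find that $720=16\cdot45$ is a square modulo $256$. Then $45$ is a square modulo $16$, which is false. ∎

**Proof of Corollary 1.2.** The manifolds $\mathbb RP^{15}$ and $\mathbb RP^7$ are orientable. Part (a) follows from Main Theorem 1.1 and Lemmas 3.3 and 3.4. Part (b) follows from Main Theorem 1.1 and Lemma 3.1. ∎

## 4. Remarks

(a) The theorem produces a new embedding. We do not claim that the given topological embedding is isotopic to a smooth one.

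(b) The restriction $k\in\{4,8\}$ enters in Lemma 2.2. We need an element of $\pi_{m-1}(S^k)$ that is non-zero in $\pi_{n-1}(F_k,G_k)$, and the Hopf map supplies one. Its stable class is $\nu^2$ or $\sigma^2$.

(c) For the standard $\mathbb RP^7$, Lemma 3.1 already gives a smooth embedding into $\mathbb R^{11}$ without §2. For $\mathbb RP^{15}$ the construction of Lemma 3.3 is only topological, and we need the twist $b$.

(d) The groups in Lemma 2.2 are Haefliger's knot groups [Ha66]. The use of joins to embed projective spaces is classical, cf. [Re71]. The proof of Lemma 3.4 is Massey's subalgebra argument [Ma58] carried out in $K$-theory. The statements of Lemmas 3.3 and 3.4 for $\mathbb RP^{15}$ are not new. The new results are Main Theorem 1.1, whose main step is Lemma 2.3, and the resulting equality $e(\mathbb RP^{15})=23$.
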